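\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tcw}{\operatorname{tcw}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\CC}{\mathbb{C}}

\title{Small objects dual to Wollan's tree-cut width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bo\.zyk, Defrain, Okrasa, and Pilipczuk proved a tight duality theorem for a variant of tree-cut width, which can be quadratically larger than the parameter defined by Wollan. We prove a tight duality theorem for Wollan's parameter itself, in terms of brambles, tangles, and a search game. We also show that if the tree-cut width exceeds $k$, then a bramble certifying this can be found in an immersed graph with $2^{O(k)}$ edges. This is optimal up to the constant in the exponent: the largest immersion obstruction for tree-cut width at most $k$ has $2^{\Theta(k)}$ edges. The main tool is that all edge cuts of size at most $c$ between $n$ given vertices are preserved in some immersed graph with $O(c^4n^2)$ edges.

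\medskip
\noindent\textbf{Keywords:} immersions, tree-cut width, brambles, tangles, obstructions
\end{abstract}

\section{Introduction}

Immersion is the containment relation in which the edges of one graph are represented by edge-disjoint paths in another. The width parameter that goes with it is \emph{tree-cut width}, defined by Wollan~\cite{Wol}. It is small when the graph can be split along small edge cuts in a tree-like way, so that each node of the tree sees few vertices and few cuts of size at least $3$. Wollan proved that tree-cut width is large precisely when a large wall is present as an immersion. This equivalence is only approximate. For treewidth, in contrast, the exact value is certified by a \emph{bramble}, as shown by Seymour and Thomas~\cite{ST}, and for branch-width by a \emph{tangle}, as shown by Robertson and Seymour~\cite{RS}.

Bo\.zyk, Defrain, Okrasa, and Pilipczuk~\cite{BDOP} brought such a theorem to tree-cut decompositions by changing the way in which width is measured. Their \emph{ab-tree-cut width} is tightly dual to suitable brambles and tangles, and is characterized by a search game. If Wollan's tree-cut width is $k$, then the ab-tree-cut width lies between $k/2-1$ and $k^2$, and both linear and quadratic values occur. So their dual objects determine the original parameter only up to a square.

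A duality theorem also raises the question of how much of the graph the dual object needs. This amounts to bounding the size of \emph{obstructions}, the immersion-minimal graphs of tree-cut width greater than $k$. Giannopoulou, Kwon, Raymond, and Thilikos~\cite{GKRT} obtained computable bounds using lean decompositions. We know of no earlier single-exponential upper bound and of no earlier superpolynomial lower bound. In neighbouring settings, single-exponential upper bounds are known for the excluded minors for matroid branch-width~\cite{GGRW} and for sets witnessing that no three small sides of a tangle cover the ground set~\cite{Sei}; see also~\cite{GS}. Every tangle of a graph is known to survive in a topological minor of bounded size~\cite{ABJKW}, with a much larger bound.

\paragraph*{Our contribution.}
We keep the brambles of~\cite{BDOP} and measure their order differently: in place of asking that each core be large, we ask that any $j\le k$ cores have more than $k-j$ vertices in common. With a matching notion of a tangle, we prove that for every graph $G$ and every $k\ge 3$ the following are equivalent:
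\begin{itemize}[nosep]
\item Wollan's tree-cut width of $G$ is greater than $k$;
\item $G$ has a bramble of order greater than $k$;
\item $G$ has a $(k,k)$-tangle;
\item some graph with $O(k^5 16^k)$ edges that is immersed in $G$ has a bramble of order greater than $k$.
\end{itemize}
As in~\cite{BDOP}, the theorem holds with two independent parameters and yields a game characterization. We further construct obstructions with at least $2^{\lfloor k/24\rfloor}$ vertices. Hence the largest obstruction has size $2^{\Theta(k)}$. We do not determine the base of the exponential.

The equivalence of the first three conditions is proved along the lines of Mazoit~\cite{Maz} and of~\cite{BDOP}, and its central step is in the spirit of the abstract duality theorem of Diestel and Oum~\cite{DO}. Most of the work goes into the fourth condition, which has no counterpart in~\cite{BDOP}. It takes two steps.

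First, we show that a tangle is witnessed by a set $W$ of $2^{O(k)}$ vertices. Here we represent cuts by linear subspaces and count polynomials, a method that goes back to Lov\'asz~\cite{Lov} and was applied to cuts by Kratsch and Wahlstr\"om~\cite{KW}.

Second, we find an immersed graph of size polynomial in $k$ and $|W|$ that preserves all small cuts between subsets of $W$. Polynomial sparsifiers for cuts were known when edges may be contracted~\cite{KW,CDK}, but contraction does not produce immersions. Chekuri and Chuzhoy~\cite{CC} obtained topological minors of polynomial size that preserve the vertex connectivity of two pairs of sets, whereas we have exponentially many pairs. We encode cuts by transfer matrices, as is done in network coding~\cite{KM,CLL}, and we shorten chains of linked cuts, as is usual in bounding obstructions~\cite{Lag}. The new point is to control both the length of a chain and the number of rounds of the construction by the dimension of a variety of transfer matrices.

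\paragraph*{Organization.}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:objects} defines the dual objects and states the results. The duality theorem is proved in Section~\ref{sec:proof} and the lower bound in Section~\ref{sec:lower}. Section~\ref{sec:game} describes the game.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Graphs and cuts.}
Graphs are finite and undirected. They may have parallel edges but no loops. For $S\subseteq V(G)$, let $\delta(S)$ be the set of edges with exactly one end in $S$. The \emph{order} of $S$ is $d(S)=|\delta(S)|$. We call $S$ \emph{thin} if $d(S)\le 2$ and \emph{bold} otherwise. We use the standard inequalities
\begin{align}
d(S\cap S')+d(S\cup S')&\le d(S)+d(S'),\label{eq:sub}\\
d(S\setminus S')+d(S'\setminus S)&\le d(S)+d(S').\label{eq:posi}
\end{align}
Two vertices are \emph{$3$-edge-connected} if no thin set contains exactly one of them. This is an equivalence relation. A vertex set is $3$-edge-connected in $G$ if it lies in one class, and $G$ is $3$-edge-connected if $V(G)$ is.

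When a set $W\subseteq V(G)$ is fixed, we write, for $A\subseteq W$,
\[\lambda_G(A)=\min\{d(S): S\subseteq V(G),\ S\cap W=A\}.\]
By Menger's theorem, this is the maximum number of edge-disjoint paths from $A$ to $W\setminus A$.

\paragraph*{Immersions.}
A \emph{routing} $\pi$ of $H$ in $G$ sends the vertices of $H$ to vertices of $G$, and each edge $uv$ of $H$ to a path from $\pi(u)$ to $\pi(v)$, so that these paths are pairwise edge-disjoint. If $\pi(u)=\pi(v)$, the path has no edges. A routing that is injective on vertices is an \emph{immersion model}, and if one exists then $H$ is \emph{immersed} in $G$. Routings can be composed, by shortening walks to paths, and so can immersion models. Every routing satisfies
\begin{equation}\label{eq:pull}
d_H(\pi^{-1}(S))\le d_G(S)\qquad\text{for all }S\subseteq V(G).
\end{equation}

\paragraph*{Tree-cut width.}
A \emph{tree-cut decomposition} of $G$ consists of a tree $T$ and pairwise disjoint, possibly empty \emph{bags} $X_t$, $t\in V(T)$, whose union is $V(G)$. An edge $e$ of $T$ has two \emph{sides}, the unions of the bags in the two components of $T-e$. Its \emph{adhesion} is the set of edges of $G$ between the sides, and $e$ is \emph{thin} or \emph{bold} according to its sides. The \emph{branches} at a node $t$ are the unions of the bags in the components of $T-t$. Let $w_t$ be $|X_t|$ plus the number of bold edges of $T$ incident with $t$. We write $\tcw(G)$ for Wollan's tree-cut width, and use it only through the following result of Giannopoulou, Pilipczuk, Raymond, Thilikos, and Wrochna.

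\begin{theorem}[\cite{GPRTW}]\label{thm:gprtw}
We have $\tcw(G)\le k$ if and only if $G$ has a tree-cut decomposition in which every adhesion has size at most $k$ and $w_t\le k$ for every node $t$.
\end{theorem}

\paragraph*{Varieties.}
We need a few basic facts on the Zariski topology. A non-empty Euclidean-open subset of $\CC^n$ is Zariski dense. The closure of the image of $\CC^n$ under a rational map is irreducible. Finitely many non-empty open subsets of an irreducible set have a common point. Finally, a chain of non-empty irreducible closed subsets of $\CC^n$ has at most $n$ strict inclusions, since the dimension grows with each of them.

\section{Objects}\label{sec:objects}

\subsection{Tree-cut decompositions}

We treat the two bounds in Theorem~\ref{thm:gprtw} separately.

\begin{definition}
An \emph{$(a,b)$-decomposition} is a tree-cut decomposition in which every adhesion has size at most $a$ and $w_t\le b$ for every node $t$.
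\end{definition}

If $\pi$ is an immersion model of $H$ in $G$, then the preimages of the bags of a decomposition of $G$ form a decomposition of $H$, which we call its \emph{restriction}. No bag grows, and by~\eqref{eq:pull} no adhesion grows. So having an $(a,b)$-decomposition is closed under immersions.

\subsection{Comparison with ab-tree-cut width}

The ab-tree-cut width of~\cite{BDOP} is the least $m$ for which there is a tree-cut decomposition such that, at each node, the bag and the union of the adhesions of the incident bold edges both have size at most $m$.

Let $k\ge 3$. The graph on $k$ vertices with $k+1$ edges between any two has both widths equal to $k$. Now take a star with $n=(k-1)\lfloor k/3\rfloor$ leaves and triple every edge. Grouping the leaves into $k-1$ equal bags around the centre gives a $(k,k)$-decomposition. On the other hand, in any decomposition, each leaf either shares the bag of the centre or contributes three edges to a bold adhesion at that node. So the ab-tree-cut width is at least $3n/4=\Omega(k^2)$. Thus the quadratic loss in passing between the two parameters cannot be avoided.

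\subsection{Brambles}

The notions in the first definition are taken from~\cite{BDOP}.

\begin{definition}
A \emph{slab} is a pair $(J,K)$, where $J$ is a connected subgraph of $G$ and the \emph{core} $K\subseteq V(J)$ is non-empty and $3$-edge-connected in $G$. An edge set $F$ \emph{disconnects} the slab if $K$ meets two components of $J-F$. A \emph{bramble} is a family of slabs whose cores pairwise intersect. Its \emph{adhesion-order} is the least size of an edge set that disconnects all its slabs, or $\infty$ if there is no such set.
\end{definition}

The second measure of a bramble is new.

\begin{definition}
Let $\B$ be a bramble and let $C$ be the union of its cores. The \emph{torso-order} of $\B$ is the minimum, over all $\A\subseteq\B$ including $\A=\emptyset$, of
\[|\A|+\bigl|\{v\in C: v\in K\text{ for all }(J,K)\in\A\}\bigr|.\]
The \emph{order} of $\B$ is the smaller of its adhesion-order and its torso-order.
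\end{definition}

Since the cores pairwise intersect, the set $C$ is $3$-edge-connected in $G$.

\subsection{Tangles}

Tangles of edge cuts were used in~\cite{Liu,BDOP}. Ours have a different covering axiom.

\begin{definition}
An \emph{$(a,b)$-tangle} in $G$ is a family of vertex sets of order at most $a$, called \emph{small}, such that:
\begin{enumerate}[label=(T\arabic*),nosep]
\item if $d(S)\le a$, then exactly one of $S$ and $V(G)\setminus S$ is small;
\item if a family $\Ss$ of small sets has $j$ bold members, then $j+|V(G)\setminus\bigcup\Ss|>b$.
\end{enumerate}
\end{definition}

\subsection{Main result}

Let
\[f(a,b)=15(a+1)^4\left(b\binom{a+b-1}{b}+1\right)^2 .\]
Then $f(k,k)=O(k^516^k)$, and $f(a,b)$ is a polynomial in either variable when the other is fixed.

\begin{theorem}\label{thm:main}
Let $G$ be a graph and let $a\ge 2$ and $b\ge 3$ be integers. The following are equivalent:
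\begin{enumerate}[label=\textup{(A\arabic*)},nosep]
\item $G$ has a bramble of adhesion-order $>a$ and torso-order $>b$;
\item $G$ has an $(a,b)$-tangle;
\item $G$ has no $(a,b)$-decomposition;
\item some graph with at most $f(a,b)$ edges that is immersed in $G$ has a bramble of adhesion-order $>a$ and torso-order $>b$.
\end{enumerate}
\end{theorem}

For $a=b=k$, condition (A3) says that $\tcw(G)>k$, so we obtain the equivalence announced in the introduction. The exponential size in (A4) is necessary.

\begin{theorem}\label{thm:lower}
For every $k\ge 72$ there is a graph $G$ with $\tcw(G)>k$ such that every graph $H$ immersed in $G$ with $\tcw(H)>k$ has at least $2^{\lfloor k/24\rfloor}$ vertices.
\end{theorem}

\begin{corollary}
The maximum number of edges of an immersion-minimal graph of tree-cut width greater than $k$ is $2^{\Theta(k)}$.
\end{corollary}
\begin{proof}
If $G$ is such a graph, then the graph in (A4) also has tree-cut width greater than $k$, so it is isomorphic to $G$. This gives the upper bound. The lower bound follows from Theorem~\ref{thm:lower}, because minimal graphs are $3$-edge-connected by Lemma~\ref{lem:thin} below.
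\end{proof}

The following ingredient of the proof does not involve width and may be useful elsewhere.

\begin{theorem}\label{thm:sparse}
Let $G$ be a graph, $W\subseteq V(G)$, and $c\ge 1$ an integer. There is a graph $H$ with $W\subseteq V(H)$ and at most $15c^4|W|^2$ edges that has an immersion model in $G$ fixing every vertex of $W$ and satisfies
\[\min(\lambda_H(A),c)=\min(\lambda_G(A),c)\qquad\text{for all }A\subseteq W.\]
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We prove (A4)$\Rightarrow$(A1)$\Rightarrow$(A2)$\Rightarrow$(A3)$\Rightarrow$(A4). The first three implications are short. For the last one, we find a tangle in a $3$-edge-connected immersed graph (Section~\ref{sec:exists}), prove Theorem~\ref{thm:sparse} (Sections~\ref{sec:networks} and~\ref{sec:sparse}), and bound the number of vertices needed to witness the tangle (Section~\ref{sec:witness}). Section~\ref{sec:final} combines these steps.

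\subsection{From a bramble to a tangle}

\begin{proof}[Proof of \textup{(A4)}$\Rightarrow$\textup{(A1)}]
Let $\pi$ be an immersion model of $H$ in $G$ and let $\B$ be a bramble in $H$. Replace each slab $(J,K)$ by $(\pi(J),\pi(K))$, where $\pi(J)$ is the union of the images of the vertices and edges of $J$. By~\eqref{eq:pull}, $\pi(K)$ is $3$-edge-connected in $G$. So we get a bramble in $G$ with the same torso-order. If $F\subseteq E(G)$ disconnects all the new slabs, then the at most $|F|$ edges of $H$ whose images meet $F$ disconnect all slabs of $\B$. Hence the adhesion-order does not drop.
\end{proof}

\begin{proof}[Proof of \textup{(A1)}$\Rightarrow$\textup{(A2)}]
Let $\B$ be the bramble and $C$ the union of its cores. If $d(S)\le a$, then some slab is not disconnected by $\delta(S)$, so $S$ or its complement contains a core. Only one of them does, because cores intersect. Declare the other one small. This gives (T1).

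Every small set misses some core. As $C$ is $3$-edge-connected, a thin small set therefore misses all of $C$. Now let $\Ss$ be a family of small sets with $j$ bold members. For each bold member choose a slab whose core it misses. We choose at most $j$ slabs, and every vertex of $C$ that lies in all their cores is outside $\bigcup\Ss$. Since the torso-order exceeds $b$, (T2) follows.
\end{proof}

\subsection{From a tangle to the non-existence of a decomposition}

\begin{proof}[Proof of \textup{(A2)}$\Rightarrow$\textup{(A3)}]
Consider a tree-cut decomposition whose adhesions have size at most $a$. Direct each edge of the tree away from its small side. Some node $t$ has no outgoing edge, so all branches at $t$ are small. They cover exactly $V(G)\setminus X_t$, and (T2) gives $w_t>b$.
\end{proof}

\subsection{Tangles in $3$-edge-connected graphs}\label{sec:exists}

Gluing decompositions along thin cuts is standard; compare~\cite{Wol,BDOP}.

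\begin{lemma}\label{lem:thin}
Let $a\ge 2$. An immersion-minimal graph $G$ with no $(a,b)$-decomposition is $3$-edge-connected.
\end{lemma}
\begin{proof}
Suppose not. Choose a non-empty proper subset $S$ of $V(G)$ of least order, so $d(S)\le 2$. Let $G_1=G[S]$ and $G_2=G-S$. Denote the edges of $\delta(S)$, as far as they exist, by $u_1u_2$ and $v_1v_2$, with $u_i,v_i\in V(G_i)$. If $d(S)=2$, add an edge $u_iv_i$ to $G_i$ for each $i$ with $u_i\ne v_i$. In this case $G[S]$ and $G-S$ are connected, by the choice of $S$. So in all cases $G_1$ and $G_2$ are immersed in $G$, and by minimality they have $(a,b)$-decompositions.

Join the two trees by an edge between the nodes whose bags contain $u_1$ and $u_2$, or between any two nodes if $d(S)=0$. The new edge has adhesion $\delta(S)$ and is thin. The adhesion of an old edge changes only in that $u_iv_i$, if present, is replaced by $v_1v_2$. We obtain an $(a,b)$-decomposition of $G$, a contradiction.
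\end{proof}

\begin{lemma}\label{lem:tangle}
Let $b\ge 3$. A $3$-edge-connected graph $G$ with no $(a,b)$-decomposition has an $(a,b)$-tangle.
\end{lemma}
\begin{proof}
Write $V=V(G)$ and let $\Oo$ be the family of sets of order at most $a$. For $\Ll\subseteq\Oo$, call a tree-cut decomposition \emph{$\Ll$-good} if its adhesions have size at most $a$ and every node $t$ with $|X_t|+\deg_T(t)>b$ has degree one and a bag contained in a member of $\Ll$. By assumption no decomposition is $\emptyset$-good. Choose $\Ll$ maximal such that no decomposition is $\Ll$-good. By maximality, a set in $\Oo$ that is contained in a member of $\Ll$ belongs to $\Ll$. We show that $\Ll$ is a tangle.

Suppose that $S_1,\dots,S_j\in\Ll$ leave at most $b-j$ vertices uncovered, and choose them with $\sum|S_i|$ minimum. If $S_i$ meets $S_{i'}$ for some $i\neq i'$, then by~\eqref{eq:posi} we can replace $S_i$ by $S_i\setminus S_{i'}$ or $S_{i'}$ by $S_{i'}\setminus S_i$. So the sets are disjoint. The star with leaf bags $S_1,\dots,S_j$ and all other vertices in the central bag is then $\Ll$-good, a contradiction. In particular $V\notin\Ll$, and $\Ll$ does not contain two complementary sets. As $\emptyset$ and $V$ are the only thin sets, (T2) holds.

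It remains to exclude that some $S\in\Oo$ and its complement are both outside $\Ll$. In that case choose inclusion-minimal members $C_1\subseteq S$ and $C_2\subseteq V\setminus S$ of $\Oo\setminus\Ll$. For $i=1,2$ there is an $(\Ll\cup\{C_i\})$-good decomposition, with tree $T_i$. It is not $\Ll$-good, so it has a leaf $t_i$ whose bag lies in $C_i$ but in no member of $\Ll$. This bag is in $\Oo$, hence equals $C_i$. Since bags are disjoint, all other nodes satisfy the condition for being $\Ll$-good.

Let $\{R_1,R_2\}$ be a partition of $V$ with $C_i\subseteq R_i$ and $d(R_1)$ minimum. Then $d(R_1)\le d(S)\le a$. Delete $t_1$ and $t_2$ and join their neighbours by an edge. Remove $R_i$ from every bag of $T_i-t_i$. The result is a tree-cut decomposition of $G$ in which degrees are unchanged, bags have not grown, and the new edge has sides $R_1$ and $R_2$.

Consider an edge of $T_i-t_i$, and let $Y$ be its old side not containing $t_i$. That side is now $Y\setminus R_i$. The set $R_i\setminus Y$ contains $C_i$ and misses $C_{3-i}$, so $d(R_i\setminus Y)\ge d(R_i)$. By~\eqref{eq:posi}, $d(Y\setminus R_i)\le d(Y)\le a$. Thus the new decomposition is $\Ll$-good, a contradiction.
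\end{proof}

\subsection{Networks and transfer matrices}\label{sec:networks}

A \emph{network} is a graph $N$ with a set $P$ of pairwise non-adjacent vertices of degree one, called \emph{terminals}. The other vertices are \emph{inner}. We view each edge as two opposite arcs. A \emph{turn} is a pair $(\alpha,\beta)$ of arcs such that $\alpha$ enters and $\beta$ leaves the same inner vertex; here $\beta$ may be the reverse of $\alpha$.

A \emph{weighting} $x$ assigns a complex number to each turn. Let $X$ be the matrix indexed by arcs that has entry $x(\alpha,\beta)$ for each turn and $0$ elsewhere. The \emph{transfer matrix} $\Phi_N(x)\in\CC^{P\times P}$ has as its $(s,t)$ entry the entry of $(I-X)^{-1}$ indexed by the arc leaving $s$ and the arc entering $t$. Thus $\Phi_N$ is a rational map and $\Phi_N(0)=0$. When the spectral radius of $X$ is less than $1$, the entry $\Phi_N(x)_{st}$ is the sum, over all walks from $s$ to $t$ through inner vertices, of the product of the weights of their turns. For $x$ near $0$ this sum converges absolutely.

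Let $\V(N)\subseteq\CC^{P\times P}$ be the Zariski closure of the image of $\Phi_N$. It is irreducible, and it is also the closure of the image of any small Euclidean neighbourhood of $0$.

For a vertex set $M$ of a graph $G$, let $G\langle M\rangle$ be the network formed by $G[M]$ and the edges of $\delta(M)$, where the outer end of each such edge is replaced by a new terminal of its own.

\begin{lemma}\label{lem:transfer}
Let $N$ and $N'$ be networks with the same terminal set $P$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item If $N$ has an immersion model in $N'$ that fixes every terminal, then $\V(N)\subseteq\V(N')$.
\item For disjoint $A,B\subseteq P$, the largest rank of the $A\times B$ submatrix of a matrix in $\V(N)$ equals the maximum number of edge-disjoint paths from $A$ to $B$.
\item Let $M$ be a set of inner vertices of $N$. If $N'$ arises from $N$ by replacing $N\langle M\rangle$ with a network that has the same terminals and the same variety, then $\V(N')=\V(N)$.
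\end{enumerate}
\end{lemma}
\begin{proof}
(i) The model sends each arc $\alpha$ of $N$ to a directed path $\pi(\alpha)$, and these paths share no arc. Given a weighting $x$ of $N$, define a weighting $x'$ of $N'$ as follows. For each turn $(\alpha,\beta)$ of $N$, the turn formed by the last arc of $\pi(\alpha)$ and the first arc of $\pi(\beta)$ gets weight $x(\alpha,\beta)$. Turns formed by consecutive arcs of a path $\pi(\alpha)$ get weight $1$. All others get $0$. For $x=0$ the matrix of $x'$ is nilpotent. So for $x$ near $0$ both walk sums converge, and they have the same non-zero terms. Hence $\Phi_N(x)=\Phi_{N'}(x')$.

(ii) Let $p$ be the number of paths. By Menger's theorem some set $S$ of order $p$ contains $A$ and misses $B$. Split each walk from $A$ to $B$ at the first arc that leaves $S$. For $x$ near $0$, this writes the submatrix as a product of an $A\times p$ matrix and a $p\times B$ matrix. So its rank is at most $p$, and this bound passes to the closure. Conversely, direct $p$ edge-disjoint paths from $A$ to $B$, give weight $1$ to their turns, and give weight $0$ to all other turns. The paths have distinct ends, so the transfer matrix has a $p\times p$ identity submatrix within $A\times B$.

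(iii) Let $N/M$ be obtained by merging $M$ into one inner vertex and deleting loops. The turns at this vertex correspond to ordered pairs of terminals of $N\langle M\rangle$. Write a weighting of $N$ as $(y,z)$, where $y$ consists of the weights at vertices of $M$, and $z\in\CC^n$ of the remaining ones. Grouping walks by their visits to $M$ gives
\[\Phi_N(y,z)=\Phi_{N/M}\bigl(\Phi_{N\langle M\rangle}(y),z\bigr)\qquad\text{for }(y,z)\text{ near }0.\]
The arguments on the right form a dense subset of $\V(N\langle M\rangle)\times\CC^n$. So $\V(N)$ is the closure of the image of this product under the rational map $\Phi_{N/M}$. The replacement changes neither the product nor the map.
\end{proof}

\subsection{Small immersions that preserve cuts}\label{sec:sparse}

We now prove Theorem~\ref{thm:sparse}. Fix $G$, $W$, and $c$. For graphs $H$ and $H'$ whose vertex sets contain $W$, write $H\preceq H'$ if $H$ has a routing in $H'$ that fixes every vertex of $W$. This relation is transitive, and by~\eqref{eq:pull} it implies $\lambda_H\le\lambda_{H'}$. Let $\widehat H$ be the network obtained from $H$ by attaching $c$ pendant terminals to each vertex of $W$, and put $\V(H)=\V(\widehat H)$. We measure the size of $H$ by
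\[\mu(H)=\sum_{v\in W}\deg(v)+\sum_{v\in V(H)\setminus W}\max(\deg(v)-2,0).\]
Subdividing an edge does not change $\mu$ or $\lambda$. By Lemma~\ref{lem:transfer}(i), it does not shrink $\V$.

The next lemma shows that as long as some cut is too small, the variety can be enlarged at a cost that does not depend on the size of $H$.

\begin{lemma}\label{lem:step}
Suppose that $H\preceq G$ and $\lambda_H(A)<\min(\lambda_G(A),c)$ for some $A\subseteq W$. Then there is a graph $H''\preceq G$ with $\V(H)\subsetneq\V(H'')$ and $\mu(H'')\le\mu(H)+10c^2$.
\end{lemma}
\begin{proof}
Put $r=\lambda_H(A)+1\le c$ and let $\pi$ be the routing of $H$ in $G$. After subdividing edges of $H$, we may assume that each edge is routed along at most one edge of $G$. We first add edges to raise $\lambda(A)$ to $r$, and then discard all but $O(c^2)$ of the places where they are attached.

\emph{Adding edges.} Construct $G^+$ from $H$ by adding
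\begin{itemize}[nosep]
\item a new vertex $v'$ for each $v\in V(G)$;
\item an edge $u'v'$ for each edge $uv$ of $G$ not used by $\pi$; and
\item $c$ parallel edges between $x$ and $\pi(x)'$ for each $x\in V(H)$.
\end{itemize}
Setting $\pi(v')=v$ extends $\pi$ to a routing of $G^+$ in $G$, in which each edge of $G$ is the image of exactly one edge. A set of order less than $c$ in $G^+$ separates no $x$ from $\pi(x)'$. It is therefore the preimage of a set of the same order in $G$, with the same intersection with $W$. Hence $\lambda_{G^+}(A)\ge r$.

Let $F$ be a minimal set of added edges such that the graph $H'$ with vertex set $V(G^+)$ and edge set $E(H)\cup F$ has $\lambda_{H'}(A)\ge r$. Then $H'\preceq G$ and $\lambda_{H'}(A)=r$. By Lemma~\ref{lem:transfer}(i), $\V(H)\subseteq\V(H')$. Consider the submatrix whose rows are the terminals at $A$ and whose columns are the terminals at $W\setminus A$. By Lemma~\ref{lem:transfer}(ii), it has rank at most $r-1$ throughout $\V(H)$. Since $r\le c$, it has rank $r$ somewhere in $\V(H')$. So $\V(H)\subsetneq\V(H')$.

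Call $S\subseteq V(H')$ \emph{tight} if $S\cap W=A$ and $d_{H'}(S)=r$. By~\eqref{eq:sub}, unions and intersections of tight sets are tight. Take a maximal chain $S_0\subsetneq\dots\subsetneq S_m$ of tight sets. It divides $V(H')$ into the \emph{layers} $L_0=S_0$, $L_i=S_i\setminus S_{i-1}$ for $1\le i\le m$, and $L_{m+1}=V(H')\setminus S_m$. Note that $W\subseteq L_0\cup L_{m+1}$.

\begin{claim}\label{cl:layers}
Each of $L_1,\dots,L_m$ contains at most two ends of edges of $F$, and each of $L_0$ and $L_{m+1}$ contains at most one.
\end{claim}
\begin{proof}
By the minimality of $F$, each edge $e\in F$ lies in $\delta(S)$ for some tight $S$. Suppose both ends of $e$ lie in $L_i$. Then the chain can be extended by the tight set $(S\cap S_i)\cup S_{i-1}$ if $1\le i\le m$, by $S\cap S_0$ if $i=0$, and by $S\cup S_m$ if $i=m+1$. So the ends of $e$ lie in different layers. An edge of $F$ with an end in $L_i$ thus lies in $\delta(S_{i-1})$ or $\delta(S_i)$, where only one of these sets is defined for the two outer layers. Each of these cuts contains at least $\lambda_H(A)=r-1$ edges of $H$, and hence at most one edge of $F$.
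\end{proof}

\emph{Removing layers.} Subdivide each edge of $\delta(S_0)$ once, and keep the name $H'$. Let $M_0$ be the set of the $r$ new vertices, and let $M_i=M_0\cup L_1\cup\dots\cup L_i$ for $i\le m$. Then $\delta(M_i)$ is the disjoint union of $\delta(L_0)$ and $\delta(L_0\cup M_i)$. Both cuts have size $r$ and separate $A$ from $W\setminus A$.

Fix edge-disjoint paths $Q_1,\dots,Q_r$ from $A$ to $W\setminus A$. Each of them uses exactly one edge of each of these cuts. Label the edges of $Q_j$ in $\delta(L_0)$ and in $\delta(L_0\cup M_i)$ by $j^-$ and $j^+$, respectively. In this way the networks $N_i=H'\langle M_i\rangle$, $0\le i\le m$, get a common set of $2r$ terminals.

The network $N_{i-1}$ has an immersion model in $N_i$ that fixes the terminals. Indeed, map the edge at $j^+$ to the part of $Q_j$ that runs from its edge in $\delta(L_0\cup M_{i-1})$ to its edge in $\delta(L_0\cup M_i)$, and map everything else to itself. The internal vertices of these parts lie in $L_i$, so the images are edge-disjoint. Consequently
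\[\V(N_0)\subseteq\V(N_1)\subseteq\dots\subseteq\V(N_m)\subseteq\CC^{4r^2},\]
and at most $4r^2$ of the inclusions between the varieties $\V(N_i)$ are strict.

Go through $i=m,m-1,\dots,1$, and whenever $\V(N_{i-1})=\V(N_i)$, replace $N_i$ by $N_{i-1}$ in the current graph. This removes the layer $L_i$ and leaves the networks with smaller indices intact, so the process is well defined. Each new graph has a routing in the previous one that fixes $W$. Each replacement keeps the degrees of the remaining vertices, and it keeps the variety by Lemma~\ref{lem:transfer}(iii).

The final graph $H''$ therefore satisfies $H''\preceq G$ and $\V(H'')=\V(H')\supsetneq\V(H)$. Its vertices lie in $L_0$, $L_{m+1}$, $M_0$, and at most $4r^2$ further layers. The vertices of $M_0$ have degree $2$. The degree of any other vertex is its degree in $H$, taken to be $0$ outside $V(H)$, plus the number of edges of $F$ at it. By Claim~\ref{cl:layers}, $\mu(H'')\le\mu(H)+8r^2+2\le\mu(H)+10c^2$.
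\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Start with the edgeless graph on $W$ and apply Lemma~\ref{lem:step} as long as possible. The varieties form a strictly increasing chain in a space of dimension $c^2|W|^2$, so there are at most $c^2|W|^2$ rounds. We end with $H\preceq G$ such that $\mu(H)\le 10c^4|W|^2$ and $\lambda_H(A)\ge\min(\lambda_G(A),c)$ for all $A\subseteq W$.

While some vertex outside $W$ has degree at most $2$, delete it, and if it had two distinct neighbours, join them by an edge. This preserves $\lambda_H$ and the relation $H\preceq G$, and it does not increase $\mu$. Afterwards $2|E(H)|\le 3\mu(H)$, so $|E(H)|\le 15c^4|W|^2$.

Finally, identify vertices of $H$ that have the same image in $G$, and delete loops. The resulting graph $H^\circ$ has an immersion model in $G$ fixing $W$, and it has at most as many edges as $H$. Since $H\preceq H^\circ\preceq G$, we have $\lambda_H\le\lambda_{H^\circ}\le\lambda_G$. So $H^\circ$ is as required.
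\end{proof}

\subsection{Small witnesses of tangles}\label{sec:witness}

Fix an $(a,b)$-tangle in a connected graph $G$, where $b\ge 3$. A \emph{piece} is a small set or a one-element set. A \emph{witness} is a vertex set that is not contained in the union of $b$ pieces, not necessarily distinct. By (T2), $V(G)$ is a witness.

\begin{lemma}\label{lem:witness}
Every inclusion-minimal witness $W$ has at most $b\binom{a+b-1}{b}+1$ vertices.
\end{lemma}
\begin{proof}
All but one vertex of $W$ can be covered by $b$ pieces. So it suffices to show that $|W\cap Z|\le\binom{a+b-1}{b}$ for every non-empty small set $Z$. Let $q=d(Z)$, so that $1\le q\le a$. For $X\subseteq Z$ put
\[\rho(X)=\min\{d(Y): X\subseteq Y\subseteq Z\}\le q.\]

We first represent $\rho$ by subspaces. Attach $q$ further pendant terminals to each inner vertex of $G\langle Z\rangle$. By Menger's theorem, $\rho(X)$ is the maximum number of edge-disjoint paths from the terminals attached to $X$ to the $q$ original terminals. By Lemma~\ref{lem:transfer}(ii), the corresponding submatrix has rank $\rho(X)$ on a non-empty open subset of the variety of this network. As the variety is irreducible, one matrix has these ranks for all $X$ at once. For $v\in Z$, let $U_v\subseteq\CC^q$ be the span of its rows indexed by the terminals attached to $v$, restricted to the columns of the original terminals. Then $U(X)=\sum_{v\in X}U_v$ has dimension $\rho(X)$ for every $X\subseteq Z$.

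Let $w\in W\cap Z$. By minimality, some pieces $S_1,\dots,S_b$ cover $W\setminus\{w\}$. None of them contains $w$. Put $X_i=S_i\cap Z$. We claim that
\begin{equation}\label{eq:rank}
\rho(X_i\cup\{w\})>\rho(X_i)\qquad\text{for }i=1,\dots,b.
\end{equation}
If $X_i=\emptyset$, this holds because $G$ is connected and $Z\ne V(G)$. If $S_i$ were a one-element subset of $Z$, we could replace it by $Z$ and cover $W$. So we may assume that $S_i$ is small. If~\eqref{eq:rank} fails, there is a set $Y$ with $X_i\cup\{w\}\subseteq Y\subseteq Z$ and $d(Y)\le d(X_i)$. Since $S_i\cap Y=X_i$, inequality~\eqref{eq:sub} gives $d(S_i\cup Y)\le d(S_i)\le a$. The complement of $S_i\cup Y$ is not small, because together with $S_i$ and $Z$ it covers $V(G)$, and $b\ge 3$. So $S_i\cup Y$ is small. Replacing $S_i$ by it, we cover $W$ by $b$ pieces. This contradiction proves~\eqref{eq:rank}.

By~\eqref{eq:rank}, none of the spaces $U(X_i)$ contains $U_w$. Hence some vector $u_w\in U_w$ lies outside all of them. For each $i$ choose a linear form that vanishes on $U(X_i)$ but not at $u_w$, and let $p_w$ be the product of these $b$ forms. Then $p_w(u_w)\ne 0$. Every other $w'\in W\cap Z$ lies in some $X_i$, so $p_w(u_{w'})=0$. It follows that the polynomials $p_w$, $w\in W\cap Z$, are linearly independent. They are homogeneous of degree $b$ in $q\le a$ variables, so there are at most $\binom{a+b-1}{b}$ of them.
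\end{proof}

\subsection{From the non-existence of a decomposition to a small bramble}\label{sec:final}

\begin{proof}[Proof of \textup{(A3)}$\Rightarrow$\textup{(A4)}]
We may replace $G$ by an immersion-minimal graph that is immersed in it and has no $(a,b)$-decomposition. By Lemmas~\ref{lem:thin} and~\ref{lem:tangle}, $G$ is then $3$-edge-connected and has an $(a,b)$-tangle. Let $W$ be a minimal witness, and let $H$ be given by Theorem~\ref{thm:sparse} with $c=a+1$. By Lemma~\ref{lem:witness}, $H$ has at most $f(a,b)$ edges. Since $c\ge 3$, the set $W$ is $3$-edge-connected in $H$.

Call a subset of $W$ \emph{light} if it is the intersection of $W$ with a small set of $G$. No three light sets cover $W$. If $U\subseteq V(H)$ has order at most $a$ in $H$, then $\lambda_G(U\cap W)\le a$, so by (T1) one of $U\cap W$ and $W\setminus U$ is light. In particular, $\emptyset$ is light and $W$ is not.

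Let $F\subseteq E(H)$ with $|F|\le a$. We claim that $H-F$ has a component $J_F$ such that $W\setminus V(J_F)$ is light. List the components as $J_1,\dots,J_p$, and let $U_i$ be the union of the vertex sets of the first $i$ of them. Every union of components has order at most $a$ in $H$. Take the least $i$ such that $U_i\cap W$ is not light; then $i\ge 1$. Both $U_{i-1}\cap W$ and $W\setminus U_i$ are light, so $V(J_i)\cap W$ is not. Hence $W\setminus V(J_i)$ is light, and we can take $J_F=J_i$.

Put $K_F=V(J_F)\cap W$, and let $\B$ consist of the pairs $(J_F,K_F)$ for all $F\subseteq E(H)$ with $|F|\le a$. No two light sets cover $W$, so the sets $K_F$ are non-empty and pairwise intersect. Thus $\B$ is a bramble in $H$. The set $F$ does not disconnect $(J_F,K_F)$, so the adhesion-order exceeds $a$.

As $W$ lies in one component of $H$, we have $K_\emptyset=W$, and the union of the cores is $W$. Suppose that for some $j\ge 0$ there are $j$ slabs whose cores have at most $b-j$ vertices of $W$ in common. Then $W$ is covered by $j$ light sets and at most $b-j$ single vertices, although it is a witness. So the torso-order exceeds $b$.
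\end{proof}

\section{Large obstructions}\label{sec:lower}

We build a graph in which $k$ pieces can cover all vertices except any chosen leaf of a binary tree, but cannot cover everything.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\ell=\lfloor k/24\rfloor\ge 3$. Let $B$ be the complete binary tree of height $\ell$, whose $2^\ell$ leaves have height $0$, and add a vertex $z$ as the parent of its root. For $0\le h\le\ell$, replace the edge from each node of height $h$ to its parent by a \emph{bundle} of $\ell+h$ parallel edges. Take six copies of this graph that share the leaves and $z$ and are otherwise disjoint. Every copy of a non-leaf node of $B$ has degree at most $6\ell-2$.

Now add vertices $y_0,\dots,y_{k-2}$, and join $y_i$ to $z$ by $k-s_i$ parallel edges, where
\[s_i=\begin{cases}6(\ell+i)&\text{if }i<\ell,\\ 6\ell-1&\text{if }i\ge\ell.\end{cases}\]
Note that $s_i<12\ell\le k/2$. The resulting graph $G$ is connected and all its edge multiplicities are at least $3$, so it is $3$-edge-connected.

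\begin{claim}
The sets of order at most $k$ that do not contain $z$ form a $(k,k)$-tangle.
\end{claim}
\begin{proof}
Axiom (T1) is clear. If (T2) fails, then $k$ pieces cover $V(G)$. One of them is $\{z\}$. No piece contains two of the vertices $y_i$, since each $y_i$ has more than $k/2$ edges to $z$. So each of the other $k-1$ pieces contains exactly one $y_i$.

Suppose that the piece $S$ containing $y_i$ also contains a leaf. Then $S$ is small, so at most $s_i$ edges of $\delta(S)$ lie in the six trees. One of the trees contributes at most $s_i/6<2\ell$ edges. It contributes at least one bundle, as $S$ separates a leaf from $z$. Hence it contributes exactly one bundle, and all leaves in $S$ lie below this bundle. If the bundle joins a node of height $h$ to its parent, then $\ell+h\le s_i/6$. This forces $i<\ell$ and $h\le i$, so $S$ contains at most $2^i$ leaves. In total at most $\sum_{i<\ell}2^i=2^\ell-1$ leaves are covered, a contradiction.
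\end{proof}

By Theorem~\ref{thm:main}, $\tcw(G)>k$.

\begin{claim}
For every leaf $w$ of $B$, the graph $G$ has a tree-cut decomposition with adhesions of size at most $k$ in which one node has bag $\{z,w\}$ and degree $k-1$, and all other nodes $t$ satisfy $w_t\le k$.
\end{claim}
\begin{proof}
Give the root the bag $\{z,w\}$ and children $t_0,\dots,t_{k-2}$, and put $y_i$ in the bag of $t_i$. The proper ancestors of $w$ in $B$ have $6\ell$ copies in total. Put these into the bags of distinct nodes $t_i$ with $i\ge\ell$, which is possible since $k-1-\ell\ge 6\ell$. For $i\ge\ell$, the adhesion above $t_i$ has size at most $(k-s_i)+6\ell-2<k$.

For $i<\ell$, let $x_i$ be the sibling of the node of height $i$ on the path from $w$ to the root of $B$. Hang the subtree of $B$ rooted at $x_i$ below $t_i$, and let the bag of each of its nodes consist of the copies of that node. The adhesion above such a node of height $h$ has size $6(\ell+h)\le k$. The adhesion above $t_i$ has size $(k-s_i)+6(\ell+i)=k$. Every vertex of $G$ is now in a bag, and every node $t$ other than the root has $w_t\le 9$.
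\end{proof}

Let $H$ be immersed in $G$ with fewer than $2^\ell$ vertices. Some leaf $w$ is not the image of a vertex of $H$. Restrict the decomposition for $w$ to $H$. The root bag then has at most one vertex, so we obtain a $(k,k)$-decomposition, and $\tcw(H)\le k$.
\end{proof}

\section{Fences, dogs, and robber game}\label{sec:game}

We finish with a version of the game of~\cite{BDOP} that matches Wollan's parameter. A \emph{fence} is a set of at most $a$ edges. A \emph{position} of the cop player consists of fences and of \emph{dogs} placed on vertices, at most $b$ objects in total. The initial position is empty, and the robber starts at a vertex of her choice.

In each round the cop player announces a new position. The robber then moves from her vertex $u$ to a vertex $v$, possibly $v=u$, subject to two rules:
\begin{itemize}[nosep]
\item $u$ and $v$ are $3$-edge-connected in $G$;
\item for each fence $F$ that belongs to both the old and the new position, $u$ and $v$ lie in the same component of $G-F$.
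\end{itemize}
The second rule is applied to each fence separately. The cop player wins if the new position has a dog on $v$. The robber wins if this never happens.

\begin{theorem}
Let $G$ be a non-empty graph, $a\ge 2$, and $b\ge 3$. The cop player has a winning strategy if and only if $G$ has an $(a,b)$-decomposition. In particular, for $a=b=k$ he wins if and only if $\tcw(G)\le k$.
\end{theorem}
\begin{proof}
Given an $(a,b)$-decomposition, root its tree. For a node $t$, the \emph{position at $t$} has dogs on $X_t$ and, as fences, the adhesions of the bold edges incident with $t$. It uses at most $w_t\le b$ objects. The cop player starts with the position at the root. He maintains that after he plays the position at $t$, the robber is in a bag of the subtree rooted at $t$. If she is not caught, she is in the subtree of a child $t'$ of $t$, and he plays the position at $t'$. She cannot leave that subtree: the first rule forbids it if $tt'$ is thin, and the second if $tt'$ is bold. At the latest she is caught at a leaf.

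If there is no $(a,b)$-decomposition, take a bramble as in (A1), and let $C$ be the union of its cores. For each possible fence $F$, fix a slab that $F$ does not disconnect, with core $K_F$. The robber starts in $C$. When a position with $j$ fences is announced, more than $b-j$ vertices of $C$ lie in $K_F$ for all its fences $F$. There are at most $b-j$ dogs, so she can move to such a vertex that has no dog. The move obeys the first rule because $C$ is $3$-edge-connected. It obeys the second because, for each fence $F$ that stays, her old and new vertices both lie in $K_F$.
\end{proof}

\end{document}
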